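\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lin}{(\partial_t+i\omega(D))}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

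\begin{document}

\title[Growing solitons for 1D Klein--Gordon flows]{Growing solitons and the $\epsilon^{-8}$ barrier for 1D quasilinear Klein--Gordon flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns small solutions to quasilinear Klein--Gordon equations on $\R$, with no localization assumption. For a generic conservative focusing equation we construct a smooth solution all of whose Sobolev norms decay like $|t|^{-1/8}$ in one time direction. Consequently, data of size $\epsilon$ can reach a fixed amplitude within time $\epsilon^{-8}$, and can blow up within that time once the nonlinearity is modified away from zero. Thus the time scale in the long time conjecture of Ifrim and Tataru cannot be improved, and Delort's null condition does not give global solutions for small Sobolev data. We also prove that the purely cubic Schr\"odinger flows, for which Ifrim and Tataru conjectured that $\epsilon^{-8}$ is generically sharp, are an exception: their lifespan is always at least of order $\epsilon^{-10}$.
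\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider on the real line the scalar quasilinear Klein--Gordon equation
\[
-g^{\alpha\beta}(u,\partial u)\partial_\alpha\partial_\beta u+mu=f(u,\partial u),\qquad m>0,
\]
where $g$ is a smooth metric equal to the Minkowski metric at the origin, and $f$ is smooth and vanishes there to second order. After rescaling, dividing by $-g^{00}$ and renaming $f$, it becomes
\begin{equation}\label{kg}
u_{tt}-u_{xx}+u=\cN:=a(U)u_{tx}+b(U)u_{xx}+f(U),\qquad U=(u,u_t,u_x),
\end{equation}
with $a(0)=b(0)=0$ and $f=O(|U|^2)$. We write $u[t]=(u(t),u_t(t))$, and we are interested in data with
\[
\|u[0]\|_{H^s\times H^{s-1}}\lesssim\epsilon\ll1,
\]
where $s$ is large. Huang, Ifrim and Tataru \cite{HIT} proved that such solutions exist and stay small for a time of order $\epsilon^{-4}$.

What happens afterwards depends on the nonlinearity. Once the quadratic terms are removed by a normal form, the resonant cubic interactions are described by a symbol $c(\xi_1,\xi_2,\xi_3)$, defined in Section~\ref{s:nf}. Following \cite{IT-conj}, we call \eqref{kg} \emph{conservative} if
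\begin{equation}\label{cons}
\Im c(\xi,\xi,\xi)=0,\qquad \Im(\nabla c)(\xi,\xi,\xi)=0,\qquad \xi\in\R.
\end{equation}
The first condition is the null condition of Delort \cite{D01}. A conservative equation is \emph{focusing} at $\xi$ if $c(\xi,\xi,\xi)<0$. We call it focusing if this holds for some $\xi$.

Ifrim and Tataru \cite{IT2,IT-conj} have conjectured that conservative one dimensional dispersive flows have a lifespan at least of order $\epsilon^{-8}$, and that defocusing ones have global solutions. In the focusing case small solitons rule out global dispersive estimates. They do not rule out global bounded solutions, as the cubic Schr\"odinger equation shows. It is therefore a separate question whether anything goes wrong at time $\epsilon^{-8}$. For the cubic Schr\"odinger flows studied in \cite{IT2}, Conjecture~3 of that paper asserts that the bound is sharp for generic focusing nonlinearities. This article has two aims:
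\begin{enumerate}[label=(\roman*)]
\item to prove that, for generic conservative focusing equations \eqref{kg}, small solutions do grow to a fixed size by time $\epsilon^{-8}$;
\item to prove that in the purely cubic class of \cite{IT2} they never do, so that the conjecture fails as originally stated.
\end{enumerate}

\subsection{The main results}
To a conservative equation we associate in Section~\ref{s:app} a smooth real function $\gamma(\xi)$, defined at the focusing frequencies. It is computed from the terms of degree at most five in \eqref{kg}. Its meaning is that a soliton with frequency $\xi$ and width $\lambda^{-1}$ formally obeys
\[
\dot\lambda=\gamma(\xi)\lambda^5+O(\lambda^6).
\]
We call the equation \emph{nondegenerate} if $\gamma\not\equiv0$. This is an open and dense condition on the Taylor coefficients of conservative focusing equations. In fact, for any choice of the terms of degree at most four, it holds for all quintic terms outside an affine hyperplane; see Proposition~\ref{p:generic}. The reflection $(t,x)\to(-t,-x)$ changes the sign of $\gamma$. We always choose the time direction so that
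\begin{equation}\label{xi0}
c(\xi_0,\xi_0,\xi_0)<0,\qquad \gamma_0:=\gamma(\xi_0)>0\qquad\text{for some }\xi_0\ne0 .
\end{equation}
Two examples are
\begin{equation}\label{examples}
u_{tt}-u_{xx}+u=u^3+u_t^5,\qquad u_{tt}-(1-3u_x^2)u_{xx}+u=u_t^5 .
\end{equation}

Our first result is the upper bound for the time during which solutions stay small.

\begin{theorem}\label{t:life}
Let \eqref{kg} be conservative, focusing and nondegenerate. There exist $\delta_0>0$ and, for each small $\epsilon>0$, data $u^\epsilon[0]\in C_c^\infty\times C_c^\infty$ with
\begin{equation}\label{data}
\|\la x\ra^\sigma u^\epsilon[0]\|_{H^s\times H^{s-1}}\lesssim_{s,\sigma}\epsilon^{1-2\sigma}\qquad\text{for all }s\ge1,\ \sigma\ge0,
\end{equation}
for which the following holds.
\begin{itemize}
\item[a)] There is no smooth solution on $[0,\epsilon^{-8}]\times\R$ with these data and with $|u|<\delta_0$.
\item[b)] One can change $a,b,f$ outside a neighbourhood of $U=0$, independently of $\epsilon$, so that the equation is smooth and uniformly hyperbolic for all $U$, and there is no smooth solution at all on $[0,\epsilon^{-8}]\times\R$ with these data.
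\end{itemize}
\end{theorem}

Thus no lifespan bound longer than $\epsilon^{-8}$ can follow from the behaviour of a generic conservative focusing nonlinearity near zero. By \eqref{data}, the null condition does not give global existence even for data which are small with a weight $\la x\ra^\sigma$, $\sigma<\frac12$.

All these data come from one solution, a soliton which emerges from zero at $t=-\infty$.

\begin{theorem}\label{t:soliton}
Under the same assumptions, \eqref{kg} has a solution with $u[\cdot]\in C((-\infty,0];H^\infty\times H^\infty)$ such that, as $t\to-\infty$,
\begin{equation}\label{profile}
u=\frac{\alpha_0}{\la\xi_0\ra}\,\lambda\sech\big(\lambda(x-X)\big)\cos\big(\xi(x-X)+\phi\big)+O(\lambda^2)
\end{equation}
in every space $W^{k,\infty}_x$. Here $\alpha_0=(\la\xi_0\ra^3|c(\xi_0,\xi_0,\xi_0)|)^{-1/2}$, and $\lambda,\xi,X,\phi$ are functions of time with
\[
\lambda\sim(4\gamma_0|t|)^{-1/4},\qquad \xi=\xi_0+O(\lambda).
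\]
For every $s\ge1$ there is a constant $C_s>0$ such that
\begin{equation}\label{decay}
\|u[t]\|_{H^s\times H^{s-1}}\sim C_s|t|^{-1/8}.
\end{equation}
\end{theorem}

We now turn to the flows of \cite{IT2},
\begin{equation}\label{nls}
iu_t+u_{xx}=C(u,\bar u,u).
\end{equation}
Here $C$ is a translation invariant trilinear operator. Its symbol is symmetric in $\xi_1,\xi_3$ and satisfies
\begin{equation}\label{H}
|\partial^\beta c|\lesssim_\beta1\ \text{ for all }\beta,\qquad \Im c(\xi,\xi,\eta)=0\ \text{ for all }\xi,\eta.
\end{equation}
These flows have no quintic term. They also have a phase rotation symmetry, so their cubic terms generate no higher harmonics. As a result the leading contribution to the growth of the mass cancels.

\begin{theorem}\label{t:nls}
Assume \eqref{H}. There is $c_1>0$ such that, if $\|u(0)\|_{L^2}\le\epsilon\ll1$, then the solution to \eqref{nls} exists and satisfies $\|u(t)\|_{L^2}\le2\epsilon$ for $0\le t\le c_1\epsilon^{-10}$.
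\end{theorem}

\begin{remark}
For \eqref{kg} we prove the upper bound only, and not the conjectured lower bound for arbitrary data. Theorem~\ref{t:life}(a) asserts growth; singularity formation is asserted only for the modified equation in (b). Degenerate equations, which include those invariant under $(t,x)\to(-t,-x)$, are not covered. We do not claim that the exponent in Theorem~\ref{t:nls} is optimal.
\end{remark}

The main difficulty in Theorem~\ref{t:soliton} is the length of the time interval. A soliton of amplitude $\lambda$ has its own time scale $\lambda^{-2}$, and we must follow it for a time $\lambda^{-4}$ in order to see it double. The equation need not have conserved quantities or exact solitons, and it loses derivatives. We prove that a perturbation of the soliton grows by at most a fixed factor in time $\lambda^{-4}$. At frequencies near $\xi_0$ this comes from an explicit conjugation of the linearized equation to the free flow, followed by Strichartz estimates. At the other frequencies waves cross the soliton transversally, and we use local energy estimates. Iterating, the perturbation grows like a fixed power of $\lambda$. This is harmless when the approximate soliton is accurate to all orders.

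The plan of the paper is as follows.
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{s:not} contains notations and the conjugation operator, and Section~\ref{s:nf} the normal form.
\item In Section~\ref{s:app} we construct the approximate solitons and define $\gamma$. The equation for the perturbation is derived in Section~\ref{s:mod}.
\item The local energy and Strichartz estimates are proved in Sections~\ref{s:le} and~\ref{s:str}.
\item Theorems~\ref{t:life} and~\ref{t:soliton} are proved in Section~\ref{s:growth}. Section~\ref{s:nls}, which is independent of the rest, proves Theorem~\ref{t:nls}.
\end{enumerate}

\subsection{Previous work}
For small localized data, Delort \cite{D01} proved global existence for \eqref{kg} under the null condition. Without it such solutions can blow up, see Keel--Tao \cite{KT-blow}. For data which are only small in Sobolev spaces, Delort \cite{D97} obtained the lifespan $\epsilon^{-4}$, up to logarithms, for a class of semilinear equations. The general quasilinear case is treated in \cite{HIT}, which is our starting point. As there, we use Shatah's normal form \cite{Shatah} together with the $L^4_tL^\infty_x$ estimate, and we recover the lost derivatives by a separate energy estimate.

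Ifrim and Tataru proved their defocusing conjecture for semilinear and quasilinear Schr\"odinger flows in \cite{IT1,IT3}, and for semilinear flows with general dispersion relations in \cite{IT4}. They proved the $\epsilon^{-8}$ lower bound for \eqref{nls} in \cite{IT2}, and for quasilinear Schr\"odinger flows in \cite{IT3}. In \cite{IT2} solitons are used to show that the space-time estimates are optimal. We know of no earlier construction of solutions to a conservative flow which grow to a fixed size on the time scale $\epsilon^{-8}$. The proof of Theorem~\ref{t:nls} uses the space-time estimates and the quartic mass correction of \cite{IT1,IT2}. Its new ingredients are a cancellation in the sextic error and a second correction.

The Schr\"odinger approximation for Klein--Gordon wave packets is known on the time scale $\lambda^{-2}$; see \cite{KSM}, and \cite{Dull} for a quasilinear equation. Exact small breathers generically do not exist, even for semilinear Hamiltonian equations \cite{GGSZ}. Formal laws for the parameters of a perturbed soliton are classical, see for instance \cite{KN}, and the modulation method goes back to Weinstein \cite{W}. Our conjugation operator is the physical space form of Kaup's eigenfunctions \cite{Kaup}; related factorizations appear in \cite{CGNT,Martel}. We also use Alinhac's ghost weight \cite{Al}, and the idea of constructing special solutions from accurate approximate ones, or by compactness, as in \cite{BW,Merle}.

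\section{Notations and preliminaries}\label{s:not}

\subsection{Notations}
We set $D=-i\partial_x$, $\omega(\xi)=\la\xi\ra$ and $(f,g)=\Re\int f\bar g$. We use the classical local theory for \eqref{kg}: solutions can be continued, and keep their regularity, as long as they are small in $H^3\times H^2$, and smooth solutions are unique in domains of dependence; see \cite{Hor}.

Solitons are labelled by $p=(\lambda,\xi,X,\phi)$, where $0<\lambda\le1$. Given $p$, let
\[
y=\lambda(x-X),\qquad\theta=\xi(x-X)+\phi,\qquad \psi=\arctan y,\qquad\mu=\partial_x\psi=\lambda\la y\ra^{-2}.
\]
We write $F=\cO(\lambda^n)$ if $|\partial_x^lF|\lesssim_{j,l}\lambda^n\la y\ra^{-j}$ for all $j,l$. At fixed time we use the norms
\[
|f|_\mu=\|\mu^{1/2}f\|_{L^2},\qquad |f|_{\mu,s}=\sum_{j\le s}|\partial_x^jf|_\mu,\qquad |f|_*=\|\mu^{-1/2}f\|_{L^2}.
\]
When $p$ depends on time, $LE$ and $LE^s$ denote the $L^2_t$ norms of the first two. Since $\int\mu\,dx=\pi$,
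\begin{equation}\label{easy}
|f|_\mu\lesssim\|f\|_{L^\infty},\qquad\|f\|_{L^1}\lesssim|f|_*,\qquad|\cO(\lambda^n)|_*\lesssim\lambda^{n-1}.
\end{equation}

\subsection{Multilinear and Strichartz bounds}
A translation invariant multilinear operator $T$ is called \emph{tempered} if its symbol is smooth and each derivative of the symbol has polynomial growth. We allow some arguments to be conjugated, and we allow finite sums. For each $J$ there is then a $k$ such that
\[
T(f_1,\dots,f_n)(x)=\int K(x_1,\dots,x_n)\prod_j\big(\la D\ra^{2k}f_j\big)(x-x_j)\,dx_1\cdots dx_n,\qquad\la\cdot\ra^JK\in L^1,
\]
with the same conjugations. Hence $T$ satisfies the same H\"older inequalities as a product, with weights $\la y\ra^j$, uniformly in $p$ and with a fixed loss of derivatives. In particular, if $F_j=\cO(\lambda^{n_j})$ then
\begin{equation}\label{mult}
|T(F_1,\dots,F_l,f)|_*\lesssim\lambda^{n_1+\dots+n_l-1}|f|_{\mu,2k}.
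\end{equation}
One can take $k=0$ when the symbol has compact support. Multipliers with symbols in $S^0$ are bounded for $|\cdot|_\mu$ and $|\cdot|_*$, uniformly in $p$.

Since $\omega''>0$, the group $e^{-it\omega(D)}$ has $|t|^{-1/2}$ dispersive decay at bounded frequencies. Thus, if $w$ has spectrum in a fixed compact set and $\Lin w=F+G$ on an interval containing $t_1$, then by \cite{KT}
\begin{equation}\label{strichartz}
\|w\|_{L^\infty L^2\cap L^4L^\infty}\lesssim\|w(t_1)\|_{L^2}+\|F\|_{L^1L^2}+\|G\|_{L^{4/3}L^1}.
\end{equation}

\subsection{The linearized Schr\"odinger operator}
In this subsection the variable is $y$. Let $Q=\sech y$ and $\tau=\tanh y$, so that $\tau'=Q^2=1-\tau^2$ and $Q''=Q-2Q^3$. Set
\[
L_0=1-\partial^2,\quad L_+=L_0-6Q^2,\quad L_-=L_0-2Q^2,\quad\cL g=L_+\Re g+iL_-\Im g.
\]
The kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$ respectively. Each operator is invertible on the Schwartz functions orthogonal to its kernel. We denote the four soliton modes by
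\[
q_1=(yQ)',\qquad q_2=iyQ,\qquad q_3=-Q',\qquad q_4=iQ .
\]
Define
\[
\cD_-=\partial^2+2\tau\partial+1,\qquad\cD_+=\cD_-+2Q^2,\qquad\cD g=\cD_+\Re g+i\cD_-\Im g .
\]
The conjugation operator is the real linear operator $\cW=L_0^{-1}\cD$, that is,
\begin{equation}\label{W}
\cW g=-g+L_0^{-1}\big(2(\tau g)'+2g-Q^2g+Q^2\bar g\big).
\end{equation}

\begin{lemma}\label{l:W}
\begin{enumerate}[label=(\roman*)]
\item We have $\cW\, i\cL=iL_0\cW$ and $\cW q_j=0$.
\item For $1\le r\le\infty$ the operator $\cW$ is bounded on $L^r$, and
\[
\|g\|_{L^r}\lesssim\|\cW g\|_{L^r}+\sum_j|(g,q_j)|.
\]
\item The commutators of $\cW$ with $y\partial$, $iy$, $\partial$ and $i$ are bounded on $L^2$. For $\Omega$ in a bounded subset of the symbol class $S^3$,
\[
\|[\cW,i\Omega(D)]g\|_{L^1}\lesssim\|\la y\ra^{-1}g\|_{L^2}+\|\la y\ra^{-1}g'\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $A=\partial+\tau$ one computes $\cD_-=A^2$, $L_-=A^*A$ and $\cD_+A^*=L_0A$. Hence $\cD_+L_-=L_0\cD_-$. We also have $\cD_-L_+=L_0\cD_+$, because
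\[
[\cD_-,L_0]=4Q^2\partial^2-4\tau Q^2\partial=(6\cD_-+2L_0)\circ Q^2.
\]
These two identities give the first claim. Next, $\cD_-=Q\partial^2Q^{-1}$ and $\cD_+=Q(\partial^2+2Q^2)Q^{-1}$. The kernel of $\partial^2+2Q^2$ is spanned by $\tau$ and $1-y\tau$. So the solutions of $\cD g=0$ are exactly the real linear combinations of the $q_j$.

(ii) Boundedness follows from \eqref{W}. A right inverse of $\cD_\pm$ is $F\mapsto\int_0^yG_\pm(y,y')F(y')\,dy'$, where
\[
G_-=\frac{Q(y)}{Q(y')}(y-y'),\qquad G_+=\frac{Q(y)}{Q(y')}\big(\tau(y)-\tau(y')+(y-y')\tau(y)\tau(y')\big).
\]
For $y'$ between $0$ and $y$ we have $|G_\pm|+|\partial_{y'}G_\pm|\lesssim e^{-|y-y'|/2}$. If $w=\cW g$, then
\[
\cD(g+w)=2\tau w'+2w+Q^2(w+\bar w).
\]
Apply the right inverse and integrate by parts in the first term. There are no boundary terms, since $G_\pm(y,y)=0$ and $\tau(0)=0$. So $g$ is the sum of a function of norm $\lesssim\|w\|_{L^r}$ and a combination of the $q_j$. The coefficients of the latter are estimated by pairing with the $q_j$.

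(iii) In \eqref{W}, the multipliers $L_0^{-1}$ and $L_0^{-1}\partial$ have bounded commutators with the four operators listed. So do the maps $g\mapsto\tau g,\ Q^2g,\ Q^2\bar g$. This proves the first claim. The commutator with $i\Omega(D)$ is a linear combination of
\[
L_0^{-1}\partial\,[\tau,\Omega(D)],\qquad L_0^{-1}Q^2\Omega(D),\qquad L_0^{-1}\Omega(D)Q^2,
\]
with complex conjugations inserted in some terms. As $\tau'$ and $Q^2$ are Schwartz functions, these are pseudodifferential operators of order one whose symbols decay rapidly in $y$. They map $\la y\ra H^1$ to $\la y\ra^{-1}L^2\subset L^1$.
\end{proof}

\section{Normal form analysis}\label{s:nf}

In terms of $Z=\omega(D)u+iu_t$, the equation \eqref{kg} reads
\begin{equation}\label{Z}
\Lin Z=i\cN(Z).
\end{equation}
The components of $U$ are obtained from $\Re Z$ and $\Im Z$ by multipliers in $S^0$, and $\cN$ is a smooth function of $(U,U_x)$. So the terms $\cN_2,\cN_3,\dots$ of its Taylor expansion in $Z$ are tempered. Moreover,
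\[
|\omega(\xi_1+\xi_2)\pm\omega(\xi_1)\pm\omega(\xi_2)|\gtrsim(1+|\xi_1|+|\xi_2|)^{-1},
\]
which follows from $(\omega(\xi_1)+\omega(\xi_2))^2-\omega(\xi_1+\xi_2)^2\ge3$. Dividing the symbols of $\cN_2$ by these functions, we obtain a symmetric tempered bilinear operator $B$ with
\[
i\omega(D)B(Z,Z)-2B(Z,i\omega(D)Z)=-i\cN_2(Z).
\]
The normal form variable $z=\Phi(Z):=Z+B(Z,Z)$ then solves
\begin{equation}\label{z}
\Lin z=-iN(Z),\qquad N(Z)=\cN_2(Z)-\cN(Z)+2iB(Z,i\cN(Z)).
\end{equation}
More generally, if $Z$ solves \eqref{Z} with an error $E$, then $z$ solves \eqref{z} with the error $d\Phi(Z)E$. The map $\Phi$ loses derivatives, and we will invert it only as a formal power series.

The expansion of $N$ begins with a cubic term $N_3$. Let $C(Z,\bar Z,Z)$ be the part of $N_3$ with exactly one conjugated argument. Its symbol $c$ is taken symmetric in $\xi_1,\xi_3$, and is normalized by
\[
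C(e^{ix\xi_1},e^{-ix\xi_2},e^{ix\xi_3})=c(\xi_1,\xi_2,\xi_3)e^{ix(\xi_1-\xi_2+\xi_3)}.
\]
This is the symbol in \eqref{cons}. At a focusing frequency $\xi$ we set
\begin{equation}\label{alpha}
c_0=c(\xi,\xi,\xi),\qquad\kappa=\tfrac12\omega''(\xi),\qquad\alpha=(2\kappa/|c_0|)^{1/2}.
\end{equation}

\section{Approximate solitons}\label{s:app}

The leading part of the soliton with parameters $p$ is
\[
S=\lambda\alpha Q(y)e^{i\theta}.
\]
On the parameter space we use the vector fields
\[
e_1=\lambda\partial_\lambda,\qquad e_2=\lambda\partial_\xi,\qquad e_3=\lambda^{-1}(\partial_X+\xi\partial_\phi),\qquad e_4=\partial_\phi .
\]
On functions of $(\lambda,\xi,\theta,y)$ they act as $\lambda\partial_\lambda+y\partial_y$, $\lambda\partial_\xi+y\partial_\theta$, $-\partial_y$ and $\partial_\theta$. The parameters will move approximately along a vector field
\[
\cV=\Gamma(\lambda,\xi)\partial_\lambda+\Xi(\lambda,\xi)\partial_\xi+\lambda\omega'(\xi)e_3+(\kappa\lambda^2-\omega(\xi))e_4 .
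\]
If $\dot p=\cV+\sum\nu_je_j$ and $g=g(t,y)$, the chain rule gives
\begin{equation}\label{frame}
\Lin(e^{i\theta}g)=e^{i\theta}\big(g_t+i\kappa\lambda^2L_0g+i\lambda^3\Omega(D_y)g+Mg\big),
\end{equation}
where
\begin{align*}
\Omega(\zeta)&=\lambda^{-3}\big(\omega(\xi+\lambda\zeta)-\omega(\xi)-\lambda\omega'(\xi)\zeta-\kappa\lambda^2\zeta^2\big),\\
M&=\lambda^{-1}\dot\lambda\,y\partial_y+i\lambda^{-1}\dot\xi\,y-\nu_3\partial_y+i\nu_4 .
\end{align*}
The symbol $\Omega$ is bounded in $S^3$, uniformly for $\lambda\le1$ and bounded $\xi$.

\begin{proposition}\label{p:app}
Assume \eqref{cons}, and let $\xi$ range over a compact interval where $c_0<0$. There are smooth real functions
\[
\Gamma=\gamma(\xi)\lambda^5+O(\lambda^6),\qquad\Xi=O(\lambda^5),
\]
and a family $Z_p$, depending smoothly on $p$, such that
\[
E_p:=(\cV+i\omega(D))Z_p-i\cN(Z_p)=\cO(\lambda^n)\qquad\text{for every }n,
\]
and
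\begin{equation}\label{Zp}
Z_p=S+\cO(\lambda^2),\qquad e_jZ_p=\lambda\alpha q_j(y)e^{i\theta}+\cO(\lambda^2).
\end{equation}
The relations \eqref{Zp} also hold for $z_p=\Phi(Z_p)$.
\end{proposition}

\begin{proof}
We first find formal series
\[
z=\sum_{n\ge1}\lambda^n\sum_{|k|\le n}A_{n,k}(\xi,y)e^{ik\theta},\qquad\Gamma=\sum_{n\ge4}\gamma_n(\xi)\lambda^n,\qquad\Xi=\sum_{n\ge4}\beta_n(\xi)\lambda^n,
\]
with $A_{n,k}$ smooth in $\xi$ and Schwartz in $y$, such that
\begin{equation}\label{formal}
(\cV+i\omega(D))z+iN(\Phi^{-1}(z))=0 .
\end{equation}
Tempered operators act on such series by Taylor expansion of their symbols at the frequencies $k\xi$. The series $N\circ\Phi^{-1}$ begins with $N_3$.

We start with $z=S+\cdots$. By \eqref{frame} and \eqref{alpha}, the coefficient of $e^{i\theta}$ in \eqref{formal} then vanishes through order $\lambda^3$. For $n\ge2$ we proceed by induction, in two steps.

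First let $k\ne1$. The coefficient of $\lambda^ne^{ik\theta}$ in \eqref{formal} is $i(\omega(k\xi)-k\omega(\xi))A_{n,k}$ plus known terms. The factor is nonzero, since $\omega(k\xi)^2-k^2\omega(\xi)^2=1-k^2$ and $\omega>0$. This determines $A_{n,k}$. In particular $A_{2,k}=0$.

Next, by \eqref{frame}, the coefficient of $\lambda^{n+2}e^{i\theta}$ gives
\begin{equation}\label{rec}
i\kappa\cL A_{n,1}+\alpha(\gamma_{n+2}q_1+\beta_{n+2}q_2)=R_n,
\end{equation}
where $R_n$ is a known Schwartz function. The range of $i\cL$ consists of the functions orthogonal to $Q$ and $iQ'$. Since $(q_1,Q)=1$ and $(q_2,iQ')=-1$, we must take
\begin{equation}\label{gamma}
\gamma_{n+2}=\alpha^{-1}(R_n,Q),\qquad\beta_{n+2}=-\alpha^{-1}(R_n,iQ').
\end{equation}
Then \eqref{rec} has a unique solution $A_{n,1}$ orthogonal to $Q'$ and $iQ$.

At order $\lambda^4$ the quartic terms contain only even harmonics. Therefore
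\[
R_2=\tfrac16\omega'''(\xi)\alpha Q'''-\alpha^3(\partial_1c-\partial_2c+\partial_3c)(\xi,\xi,\xi)\,Q^2Q' .
\]
By \eqref{cons} this is real and odd, so $\gamma_4=\beta_4=0$. We define
\[
\gamma:=\gamma_5=\alpha^{-1}(R_3,Q).
\]

Since $d\Phi$ is formally invertible, the series $\Phi^{-1}(z)$ solves \eqref{Z} with $\partial_t$ replaced by $\cV$. By Borel's lemma it is the Taylor series at $\lambda=0$ of a smooth function of $(\lambda,\xi,\theta,y)$, periodic in $\theta$ and Schwartz in $y$. This function is $Z_p$. We realize $\Gamma$ and $\Xi$ in the same way. The operators $e_j$ and $\cV$ preserve the order of vanishing of such functions at $\lambda=0$. Taylor's formula for the symbols and for $a,b,f$ shows that the formal expansions above hold with remainders $\cO(\lambda^n)$. This gives all the claims.
\end{proof}

\begin{proposition}\label{p:generic}
The number $\gamma(\xi)$ depends continuously on the Taylor coefficients of $\cN$ of degree at most five. It is an affine function of those of degree five, and adding $\vartheta u_t^5$ to $f$ changes it by $\vartheta\alpha^4/3$. The reflection $(t,x)\to(-t,-x)$ replaces $c$ by $\bar c$ and $\gamma$ by $-\gamma$.
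\end{proposition}

\begin{proof}
The first two claims follow from the recursion, in which the quintic terms first appear in $R_3$, and do so linearly. The coefficient of $e^{i\theta}$ in $\sin^5\theta$ is $-5i/16$. So $\vartheta u_t^5$ contributes $\frac5{16}\vartheta\alpha^5Q^5$ to $R_3$, and $\int Q^6=\frac{16}{15}$. The reflection replaces $Z(t,x)$ by $\bar Z(-t,-x)$, and hence conjugates all symbols. It maps our normalized formal solution to the one with coefficients $\bar A_{n,k}(\xi,-y)$, $-\gamma_n$, $-\beta_n$.
\end{proof}

The conservative and focusing conditions involve only the terms of degree at most three. So this proves the assertions about genericity in the introduction. It also shows that an equation invariant under the reflection is conservative and has $\gamma=0$. In the examples \eqref{examples} we have $c_0=-\frac38\la\xi\ra^{-3}$ and $c_0=-\frac38\xi^4\la\xi\ra^{-3}$ respectively, and $\gamma=\alpha^4/3>0$.

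\section{The equation for the perturbation}\label{s:mod}

From now on we assume \eqref{cons} and \eqref{xi0}. We fix $0<\eta\le|\xi_0|/10$ such that $c_0<0$ and $\gamma\ge\frac34\gamma_0$ for $|\xi-\xi_0|\le\eta$, and apply Proposition~\ref{p:app} on this interval.

Let $p(0)=(\lambda_0,\xi_0,0,0)$ with $\lambda_0$ small, and let $Z$ be the smooth solution to \eqref{Z} with $Z(0)=Z_{p(0)}$. We measure its distance to the soliton both before and after the normal form, by
\[
v=Z-Z_{p(t)},\qquad r=\Phi(Z)-z_{p(t)} .
\]
The parameters $p(t)$ are determined by the conditions
\begin{equation}\label{orth}
(r,\Theta_j)=0,\qquad\Theta_j=q_j(y)e^{i\theta},\quad j=1,\dots,4.
\end{equation}
The goal of this and the next three sections is the following result.

\begin{proposition}\label{p:main}
Let $s$ be a large integer, and let $K\ge K_0(s)$. There is $\lambda_*=\lambda_*(s,K)>0$ such that, for every $\lambda_0<\lambda_*$, both $Z$ and $p$ exist until the time when $\lambda=\lambda_*$. Up to that time,
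\begin{equation}\label{par}
\dot\lambda=\gamma_0\lambda^5+O(\lambda^6),\qquad\dot\xi=O(\lambda^5),\qquad\xi=\xi_0+O(\lambda),\qquad\dot X=\omega'(\xi)+O(\lambda^5),
\end{equation}
and $|\dot\phi|\lesssim1$, $\|v\|_{H^s}\le\lambda^{K-1}$.
\end{proposition}

The integer $s$ is taken large enough to cover the fixed number of derivatives lost below in the applications of \eqref{mult}. We take $K\ge10$, and make the bootstrap assumption
\begin{equation}\label{boot}
\cM(t):=\|r\|_{L^2}+\lambda\|v\|_{H^s}\le\lambda^K,\qquad\lambda\le\lambda_*,\qquad|\xi-\xi_0|\le\eta/2.
\end{equation}
\emph{Implicit constants may depend on $s$, but not on $K$ or $\lambda_0$.} The threshold $\lambda_*$ is chosen last, so a constant which depends on $K$ can be absorbed by a spare power of $\lambda$. We write $\dot p=\cV+\sum\nu_je_j$, and set
\[
d(t)=\lambda|v|_{\mu,s}+\lambda^{2K-3}.
\]

\begin{lemma}\label{l:eq}
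As long as \eqref{boot} holds, the conditions \eqref{orth} determine a $C^1$ curve $p(t)$. It satisfies \eqref{par} and $|\nu|\lesssim d\lesssim\lambda^K$. Moreover,
\begin{equation}\label{r}
\Lin r=-i\,dN_3(S)r-\lambda\alpha\sum\nu_j\Theta_j+F_1+F_2,
\end{equation}
where $dN_3(S)$ is the differential of $N_3$ at $S$, and
\begin{equation}\label{F}
|r-v|_\mu+|dN_3(S)r|_*\lesssim d,\qquad|F_1|_*\lesssim\lambda d,\qquad\|F_2\|_{L^2}\lesssim\lambda^{2K-2}.
\end{equation}
In particular $\Lin r=F_0+F_2$ with $|F_0|_*\lesssim d$.
\end{lemma}

\begin{proof}
We have $r-v=B(Z+Z_p,v)$. Hence $|r-v|_{\mu,k}\lesssim\lambda|v|_{\mu,s}$ for any fixed $k$, once $s$ is large. With \eqref{mult} this gives the first bound in \eqref{F}. By \eqref{z},
\[
\Lin r=-i\big(N(Z_p+v)-N(Z_p)\big)-\sum\nu_je_jz_p-d\Phi(Z_p)E_p .
\]
We place in $F_2$ the last term and the part of the first one which is at least quadratic in $v$. What remains in $F_1$ is
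\[
-i\big(dN(Z_p)-dN_3(S)\big)v-i\,dN_3(S)(v-r)-\sum\nu_j(e_jz_p-\lambda\alpha\Theta_j).
\]
By \eqref{Zp}, the coefficients of $v$ in the first term have total size $\cO(\lambda^3)$. So \eqref{mult} and \eqref{easy} give $|F_1|_*\lesssim\lambda^2|v|_{\mu,s}+\lambda|\nu|$.

Differentiating \eqref{orth}, we get
\[
(\Lin r,\Theta_j)+(r,\Lin\Theta_j)=0.
\]
Here $\lambda(\Theta_k,\Theta_j)$ is the invertible Gram matrix of the $q_j$. We have $|\Theta_j|_\mu\lesssim1$ and $\|\Theta_j\|_{L^2}\lesssim\lambda^{-1/2}$. By \eqref{frame}, $|\Lin\Theta_j|_*\lesssim\lambda+\lambda^{-1}|\nu|$. Thus $\nu$ solves a linear system whose matrix is a small perturbation of $\alpha$ times the Gram matrix, and whose right hand side is $O(d)$. This system is an ordinary differential equation for $p$. It defines $p(t)$, and it gives $|\nu|\lesssim d$.

It follows that $\dot\lambda=\gamma(\xi)\lambda^5+O(\lambda^6)$ and $|\dot\xi|\lesssim\lambda^5\lesssim\dot\lambda$. Integrating, $\xi=\xi_0+O(\lambda)$, and \eqref{par} follows.
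\end{proof}

Let $\delta$ be a small constant, to be chosen in Section~\ref{s:growth}, and assume $\lambda_*\le\delta$. Implicit constants do not depend on $\delta$. In the next two sections we work on an interval
\begin{equation}\label{I}
I=[t_1,t_2],\qquad|I|\le\delta^4\lambda_1^{-4},\qquad\lambda_1=\lambda(t_1),
\end{equation}
on which \eqref{boot} holds. By \eqref{par}, on this interval
\begin{equation}\label{psit}
\lambda_1\le\lambda\le2\lambda_1,\qquad\partial_t\psi=-\dot X\mu+O(\lambda^4).
\end{equation}
Let $P=\chi(D)$, where $\chi$ is a smooth real cutoff equal to $1$ within distance $\eta$ of $\xi_0$, and supported within distance $2\eta$. Let
\[
h(\zeta)=\omega'(\zeta)-\omega'(\xi(t))
\]
be the group velocity relative to the soliton. The symbols $(1-\chi)/h$ and $(\zeta-\xi)\chi/h$ are bounded in $S^0$, so
\begin{equation}\label{hdiv}
|(1-P)r|_\mu+|(D-\xi)Pr|_\mu\lesssim|h(D)r|_\mu .
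\end{equation}
We will estimate the following norms on $I$,
\[
\begin{aligned}
\bX&=\|r\|_{L^\infty L^2},&\qquad\bY&=\|h(D)r\|_{LE},\\
\bH&=\lambda_1\big(\|v\|_{L^\infty H^s}+\|v\|_{LE^s}\big),&\qquad\bS&=\|Pr\|_{L^\infty L^2\cap L^4L^\infty},
\end{aligned}
\]
in terms of $\bM=\cM(t_1)+\lambda_1^{K+1}$. Since $K\ge10$, Lemma~\ref{l:eq} gives
\begin{equation}\label{dF}
\|d\|_{L^2(I)}+\lambda_1\|r\|_{LE}\lesssim\bH+\bM,\qquad\|F_2\|_{L^1L^2}\lesssim\bM .
\end{equation}

\section{Local energy estimates}\label{s:le}

We begin with the waves which cross the soliton.

\begin{proposition}\label{p:far}
We have
\[
\bY\lesssim\bX+\bH+\bM,\qquad\|(1-P)r\|_{L^\infty L^2}^2\lesssim\bM^2+(\bH+\bM)\bY.
\]
\end{proposition}

\begin{proof}
The kernel of $\omega''(D)$ is bounded and decays exponentially. Up to constants, it equals $x^2$ times the kernel of $\omega(D)$, and $x$ times the kernel of $h(D)$. We expand $\psi$ by Taylor's formula, using $|\psi_{xx}|\lesssim\lambda\mu$ and $\mu\le\lambda$. This gives
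\[
\big|i[\omega(D),\psi]r-\mu\,\omega'(D)r\big|_*\lesssim\lambda|r|_\mu,\qquad\big|[h(D),\psi]r\big|_\mu\lesssim\lambda|r|_\mu .
\]
With $F=F_0+F_2$ we compute
\[
\begin{aligned}
\frac d{dt}(\psi r,h(D)r)={}&\big((i[\omega(D),\psi]+\partial_t\psi)r,h(D)r\big)-\omega''(\xi)\dot\xi\,(\psi r,r)\\
&+\big(F,2\psi h(D)r+[h(D),\psi]r\big).
\end{aligned}
\]
By \eqref{par} and \eqref{psit}, the right hand side equals $|h(D)r|_\mu^2$ up to an error bounded by a multiple of
\[
(\lambda|r|_\mu+d)|h(D)r|_\mu+\lambda d|r|_\mu+\lambda^4\|r\|_{L^2}^2+\|F_2\|_{L^2}\|r\|_{L^2}.
\]
Both $\psi$ and $h$ are bounded. Integrating over $I$ and using \eqref{dF}, we get the first estimate. For the second one, \eqref{hdiv} gives
\[
\frac d{dt}\|(1-P)r\|_{L^2}^2\lesssim d\,|h(D)r|_\mu+\|F_2\|_{L^2}\|(1-P)r\|_{L^2},
\]
and we integrate again.
\end{proof}

The next estimate recovers the derivatives lost in the normal form. It is the only one which uses the hyperbolic structure of \eqref{kg}.

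\begin{proposition}\label{p:high}
We have $\bH\lesssim\bM+\delta(\bS+\bY)$.
\end{proposition}

\begin{proof}
Write $v=\omega(D)v_0+iv_1$ with $v_0,v_1$ real. Let $U_p$ be obtained from $Z_p$ in the same way as $U$ from $Z$, and let $V=(v_0,v_1,\partial_xv_0)=U-U_p$. The norms of $v$ and $V$ are equivalent, with or without the weight $\mu$. Subtracting the equations for $Z$ and $Z_p$, we get
\[
\begin{aligned}
\partial_tv_0&=v_1+G_0,\\
\partial_tv_1&=a(U)\partial_xv_1+(1+b(U))\partial_x^2v_0-v_0+\ell\cdot V+G_1+O_{H^s}(\lambda^{2K-2}).
\end{aligned}
\]
Here $G_0,G_1$ come from $-\sum\nu_je_jZ_p-E_p$, so that $|\partial_x^jG_0|_*+|\partial_x^jG_1|_*\lesssim d$ for $j\le s+1$. The letter $\ell$, with or without indices, denotes a smooth function of $(U_p,\partial_xU_p)$ which vanishes at zero. Any such function satisfies $|\ell|+|\partial_{t,x}\ell|\lesssim\mu$.

Fix $0\le k\le s$ and set
\[
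w=\partial_x^kv_0,\qquad D_k=|v_0|_\mu+\sum_{j<k}|\partial_x^jV|_\mu+d .
\]
Note that $|w|_\mu\le D_k$. We denote by $G$ any sum of a function with $|\cdot|_*\lesssim D_k$ and a function with $L^2$ norm $\lesssim\lambda^{2K-2}$.

The characteristic speeds $c_\pm(U)=\pm1+O(|U|)$ are defined by $c_++c_-=-a$ and $c_+c_-=-1-b$. Let
\[
\partial_\pm=\partial_t+c_\pm\partial_x,\qquad R_\pm=\partial_x^kv_1+c_\mp\partial_xw .
\]
By \eqref{kg}, the derivatives of $c_\pm(U)$ are smooth functions of $(U,U_x)$ which vanish at zero. We differentiate the system $k$ times. In all but the principal terms we replace $U$ by $U_p$; by the Moser commutator estimate, this costs $O(\|v\|_{H^s}^2)$ in $L^2$. We obtain
\[
\partial_\pm R_\pm=-w+\ell_\pm R_\pm+\ell'_\pm R_\mp+G,\qquad\partial_\pm w=R_\mp+G.
\]
The coupling between the two directions is removed by setting $\tilde R_\pm=R_\pm-\ell'_\pm w$. Indeed,
\[
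\partial_\pm\tilde R_\pm=-w+\ell_\pm\tilde R_\pm+G,\qquad\partial_\mp w=\tilde R_\pm+G .
\]

For a large constant $A$, consider the energy
\[
E_k=\sum_\pm\int e^{\mp A\psi}(\tilde R_\pm^2+w^2)\,dx\approx_A\|\partial_x^kV\|_{L^2}^2.
\]
Its two parts satisfy
\begin{align*}
\frac d{dt}\int e^{\mp A\psi}\tilde R_\pm^2&=\int e^{\mp A\psi}\Big[(\mp A\partial_\pm\psi+\partial_xc_\pm+2\ell_\pm)\tilde R_\pm^2-2w\tilde R_\pm+2G\tilde R_\pm\Big],\\
\frac d{dt}\int e^{\mp A\psi}w^2&=\int e^{\mp A\psi}\Big[(\mp A\partial_\mp\psi+\partial_xc_\mp)w^2+2w\tilde R_\pm+2Gw\Big].
\end{align*}
The terms $w\tilde R_\pm$ cancel. Since $|\omega'(\xi_0)|<1$, \eqref{psit} gives $\pm\partial_\pm\psi\ge c'\mu-O(\lambda^4)$ for some fixed $c'>0$. Also $|\partial_xc_\pm|+|\ell_\pm|\lesssim\mu+\lambda^4$. We fix $A$ so large that the first of these terms dominates the other two. The Cauchy--Schwarz inequality then yields, for some $c''>0$,
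\[
\frac d{dt}E_k+c''|\partial_x^kV|_\mu^2\lesssim D_k^2+\lambda^4E_k+\lambda^{4K-8}.
\]
We have $\int_I\lambda^4\,dt\lesssim1$. Gr\"onwall's inequality and induction on $k$ therefore give
\[
\|v\|_{L^\infty H^s}+\|v\|_{LE^s}\lesssim\|v(t_1)\|_{H^s}+\|v\|_{LE}+\|d\|_{L^2(I)}+\lambda_1^{K+1}.
\]
By \eqref{F} we can replace $\|v\|_{LE}$ by $\|r\|_{LE}$. By \eqref{easy} and \eqref{hdiv},
\[
\|r\|_{LE}\lesssim|I|^{1/4}\bS+\bY .
\]
Multiplying by $\lambda_1$ and using \eqref{dF}, we get $\bH\lesssim\bM+\delta\bS+\lambda_1(\bY+\bH)$. This proves the proposition.
\end{proof}

\section{Strichartz estimates near the soliton frequency}\label{s:str}

The potential in \eqref{r} has $L^1$ norm of order $\lambda$. In the Strichartz estimates it is perturbative only up to time $\lambda^{-2}$. We remove its leading part with the operator $\cW$. The remaining terms gain a factor $\lambda$, and this is exactly what is needed to reach the time $\lambda^{-4}$.

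\begin{proposition}\label{p:near}
We have $\bS\lesssim\bM+\delta(\bX+\bY+\bH)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The localized equation.} We claim that $n=Pr$ solves
\begin{equation}\label{n}
\Lin n=-ic_0(2|S|^2n+S^2\bar n)-\lambda\alpha\sum\nu_j\Theta_j+F_3+PF_2,
\end{equation}
where
\begin{equation}\label{F3}
|F_3|_*\lesssim\lambda\big(d+|h(D)r|_\mu\big).
\end{equation}
Since $\chi=1$ near $\xi$, the functions $(1-P)\Theta_j$ and $(1-P)S$ are $\cO(\lambda^l)$ for every $l$. In view of Lemma~\ref{l:eq}, it remains to estimate
\[
P\,dN_3(S)r-c_0(2|S|^2n+S^2\bar n),
\]
and here we may replace $S$ by $PS$. The expression then becomes a sum, over the choices of conjugated arguments, of trilinear operators applied to $(S,S,r)$. Their symbols are smooth and compactly supported functions of the frequencies $\zeta_1,\zeta_2,\zeta_3$ of these three functions.

Each symbol vanishes at $\zeta_1=\zeta_2=\zeta_3=\xi$. If exactly one argument is conjugated, this follows from the definition of $c_0$. Otherwise the output frequency is $-\xi$ or $\pm3\xi$, where $\chi$ vanishes. Since $\omega''>0$, each symbol can therefore be written as
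\[
(\zeta_1-\xi)m_1+(\zeta_2-\xi)m_2+h(\zeta_3)m_3,
\]
with $m_1,m_2,m_3$ in a bounded subset of $C_c^\infty$. As $(D-\xi)S=\cO(\lambda^2)$, the bound \eqref{F3} follows from \eqref{mult} with $k=0$.

\smallskip
\emph{Step 2. Conjugation.} Write $n=e^{i\theta}g(t,y)$. By \eqref{frame} and \eqref{alpha}, the equation \eqref{n} becomes
\[
g_t+i\kappa\lambda^2\cL g+i\lambda^3\Omega(D_y)g+Mg=-\lambda\alpha\sum\nu_jq_j+e^{-i\theta}(F_3+PF_2).
\]
Let $w=e^{i\theta}\cW g$. The $\nu_j$ are real, so Lemma~\ref{l:W}(i) and \eqref{frame} give
\[
\Lin w=e^{i\theta}\Big(\cW e^{-i\theta}(F_3+PF_2)+\lambda^3[i\Omega(D_y),\cW]g+[M,\cW]g\Big).
\]
The coefficients of $M$ are $O(\lambda^4)$. By Lemma~\ref{l:W}, the terms containing $M$ and $F_2$ have $L^1L^2$ norm $\lesssim\delta^4\bX+\bM$.

We estimate the other two terms in $L^1_x$. After the change of variables $y=\lambda(x-X)$, Lemma~\ref{l:W}(iii) and \eqref{hdiv} give
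\[
\lambda^3\|[i\Omega(D_y),\cW]g\|_{L^1_x}\lesssim\lambda^2|n|_\mu+\lambda|(D-\xi)n|_\mu\lesssim\lambda\big(d+|h(D)r|_\mu\big).
\]
The term containing $F_3$ satisfies the same bound, by \eqref{easy} and \eqref{F3}. Hence these two terms have $L^{4/3}L^1$ norm
\[
\lesssim|I|^{1/4}\lambda_1(\bH+\bM+\bY)\le\delta(\bH+\bM+\bY).
\]

\smallskip
\emph{Step 3. Conclusion.} Let $\tilde P$ be a smooth frequency cutoff with compact support, equal to $1$ within distance $4\eta$ of $\xi_0$. By \eqref{strichartz},
\[
\|\tilde Pw\|_{L^\infty L^2\cap L^4L^\infty}\lesssim\bM+\delta(\bX+\bY+\bH).
\]
Both $e^{i\theta}g$ and $e^{i\theta}\bar g$ have spectrum within distance $3\eta$ of $\xi_0$. So in \eqref{W} only the frequencies $\gtrsim\lambda^{-1}$ of $\tau$ and $Q^2$ contribute to $(1-\tilde P)w$. It follows that $\|(1-\tilde P)w\|_{L^2\cap L^\infty}\lesssim\lambda^2\|r\|_{L^2}$. By \eqref{orth} we also have
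\[
|(g,q_j)_{L^2_y}|=\lambda|(r,(1-P)\Theta_j)|\lesssim\lambda^3\|r\|_{L^2}.
\]
Now Lemma~\ref{l:W}(ii), used in $L^2$ and in $L^\infty$ at each time, transfers the bound from $\tilde Pw$ to $n$.
\end{proof}

\section{Growth on the \texorpdfstring{$\epsilon^{-8}$}{} time scale}\label{s:growth}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $\Sigma=\bX+\bY+\bH+\bS$. Propositions~\ref{p:high} and~\ref{p:near} give $\bH+\bS\lesssim\bM+\delta\Sigma$. Proposition~\ref{p:far} then bounds first $\bX$ and then $\bY$, and we get
\[
\Sigma\lesssim\bM+\delta\Sigma+\big((\bM+\delta\Sigma)\Sigma\big)^{1/2}.
\]
We fix $\delta$ small enough that this implies $\Sigma\lesssim\bM$. Thus on every interval \eqref{I} where \eqref{boot} holds,
\begin{equation}\label{step}
\sup_I\cM\le C_0\big(\cM(t_1)+\lambda(t_1)^{K+1}\big).
\end{equation}
The essential point is that $\delta$ and $C_0$ do not depend on $K$. So we can choose $K_0\ge10$ with
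\[
(1+\gamma_0\delta^4/2)^{K_0}\ge2C_0 .
\]

Let $T_0=0$ and $T_{j+1}=T_j+\delta^4\lambda(T_j)^{-4}$, stopping when $\lambda=\lambda_*$. By \eqref{par} we have $\lambda(T_{j+1})\ge(1+\gamma_0\delta^4/2)\lambda(T_j)$. We claim that $\cM(T_j)\le\lambda(T_j)^{K+1}$. This holds for $j=0$, since $\cM(0)=0$. If it holds for $j$, then \eqref{step} gives
\[
\cM\le2C_0\lambda(T_j)^{K+1}
\]
on $[T_j,T_{j+1}]$, for as long as \eqref{boot} is valid. For small $\lambda_*$ this bound and \eqref{par} strictly improve the first and third conditions in \eqref{boot}. By the local theory and continuity, $Z$ and $p$ extend to $T_{j+1}$, unless $\lambda$ reaches $\lambda_*$ first. The choice of $K_0$ gives the claim for $j+1$. Since $\lambda(T_j)$ grows geometrically, the process stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:soliton}]
Fix one admissible pair $(s,K)$, and apply Proposition~\ref{p:main} to a sequence $\lambda_0\to0$. Translate each solution in $t$ and $x$ so that $\lambda(0)=\lambda_*$ and $X(0)=0$, and reduce $\phi(0)$ modulo $2\pi$. Integrating \eqref{par} gives
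\begin{equation}\label{lam}
\lambda(t)^{-4}=4\gamma_0|t|+O(1+|t|^{3/4}),\qquad|X(t)|\le|t|,
\end{equation}
uniformly along the sequence. In particular the time intervals exhaust $(-\infty,0]$.

The parameters are uniformly Lipschitz, and $(Z,Z_t)$ is uniformly bounded in $H^s\times H^{s-1}$. Along a subsequence the parameters converge locally uniformly, $Z(t)$ converges weakly in $H^s$ for each $t$, and $u$ converges in $C^2_{loc}$. The limit solves \eqref{kg} on $(-\infty,0]$, and its parameters satisfy \eqref{lam} and $\xi=\xi_0+O(\lambda)$.

The solutions in our sequence, and their parameters, are defined without reference to $(s,K)$. So Proposition~\ref{p:main} applies to them also with any other admissible pair $(s',K')$, as long as $\lambda\le\lambda_*(s',K')$. Passing to the limit, we find that
\begin{equation}\label{all}
\|Z(t)-Z_{p(t)}\|_{H^{s'}}=O(|t|^{-l})\quad\text{as }t\to-\infty,\qquad\text{for all }s',l.
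\end{equation}
By persistence of regularity, $Z\in C((-\infty,0];H^\infty)$. Now \eqref{profile} follows from \eqref{Zp} and \eqref{all}. So does
\[
\|Z(t)\|_{H^{s'-1}}\sim\la\xi_0\ra^{s'-1}\alpha_0(2\lambda)^{1/2},
\]
which together with \eqref{lam} gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:life}]
Let $u$ be the solution just constructed. Let $\chi_0\in C_c^\infty$ be equal to $1$ on $[-4,4]$. At the time $t_\epsilon=-\epsilon^{-8}$ we take the data $\chi_0(\epsilon^8x)u[t_\epsilon]$. Here $\lambda\approx\epsilon^2$ and $\|\la x-X\ra^\sigma U_p\|_{H^s}\lesssim\lambda^{1/2-\sigma}$. On the support of the cutoff the weight is $O(\epsilon^{-8\sigma})$, so the remainder \eqref{all} is negligible. Translating $(t_\epsilon,X(t_\epsilon))$ to the origin therefore gives data satisfying \eqref{data}. In the rest of the proof we keep the original coordinates.

\smallskip
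\emph{a)} By Sard's theorem we can choose a small regular value $\delta_0>0$ of $u$. Since $u$ tends to zero as $t\to-\infty$ and as $|x|\to\infty$, there is a first time $t_0<-1$ at which $u(t_0,x_0)=\delta_0$ for some $x_0$. The characteristic speeds of $u$ lie in $(-2,2)$. For small $\epsilon$, any smooth solution with the above data agrees with $u$ in the cone $|x-x_0|\le2(t_0-t)$. So it takes the value $\delta_0$.

\smallskip
\emph{b)} First cut off $a$ and $b$ outside a small ball, so that the characteristic speeds are within $\frac12$ of $\pm1$ for all $U$. If $\delta_0$ is small, $u$ still solves the equation for $t\le t_0+1$.

At $(t_0,x_0)$ we have $u_x=0$, and hence $u_t>0$. Since $\delta_0\approx\lambda(t_0)$, \eqref{profile} also gives $u_{xx}=-\xi_0^2u+O(\lambda^2)<0$ there. Thus $(t,u_x)$ are coordinates near this point. Let $\mathcal R$ be a small open rectangle around it in these coordinates, in which the $t$ derivative of $u$ at fixed $u_x$ is positive. Choose $t_*>t_0$ so close to $t_0$ that $u(t_*,x_0)>\delta_0$, and that the part of the cone
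\[
\mathcal K=\{|x-x_0|\le2(t_*-t)\}
\]
with $t\ge t_0$ lies in $\mathcal R$. Then choose $t'\in(t_0,t_*)$ such that $u>\delta_0$ on $\mathcal K\cap\{t\ge t'\}$.

Let $\varphi$ be smooth and nondecreasing on $(-\infty,t_*)$, zero for $t\le t'$, and tending to $+\infty$ at $t_*$. The function $\tilde u=u+\varphi(t)$ solves the equation with an error $\varrho$ which vanishes for $t\le t'$. The map $(\tilde u,\tilde u_x)$ is a diffeomorphism of $\mathcal R\cap\{t<t_*\}$ onto an open subset of the plane. Take $\chi_1\in C_c^\infty(\mathcal R\cap\{u>\delta_0\})$ equal to $1$ on $\mathcal K\cap\{t\ge t'\}$, and define $f_1$ on this open set by
\[
f_1(\tilde u,\tilde u_x)=\chi_1\varrho .
\]
Since $\tilde u\to\infty$ as $t\to t_*$, the diffeomorphism is proper on the support of $\chi_1$. So $f_1$ extends by zero to a smooth function on $\R^2$. It vanishes when its first argument is at most $\delta_0$.

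We have $f_1(\tilde u,\tilde u_x)=\varrho$ throughout $\mathcal K\cap\{t<t_*\}$. For $t\ge t_0$ this is the definition, and for $t\le t_0$ both sides vanish. Hence $\tilde u$ solves the equation with $f$ replaced by $f+f_1$ in this cone. By uniqueness, any smooth solution with our data agrees with $\tilde u$ there. But $\tilde u$ is unbounded near $(t_*,x_0)$, and $t_*-t_\epsilon<\epsilon^{-8}$.
\end{proof}

\section{The \texorpdfstring{$\epsilon^{-10}$}{} lifespan for cubic Schr\"odinger flows}\label{s:nls}

In this section $u$ solves \eqref{nls}, and \eqref{H} holds. We use two results of Ifrim and Tataru. First, the equation is locally well-posed for small $L^2$ data, with Lipschitz dependence on the data \cite{IT1}. By translation invariance it then propagates $H^1$ regularity. So by approximation it is enough to consider $H^1$ solutions, for which the computations below are justified.

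Second, suppose that $I$ is an interval of length $(2\epsilon)^{-6}$, and that $\|u\|_{L^2}\le2\epsilon$ at its initial time. By \cite[Theorem 1]{IT2}, the solution exists on $I$ and satisfies
\begin{equation}\label{IT}
\|u\|_{L^\infty L^2}\lesssim\epsilon,\qquad\|u\|_{L^6_{t,x}}^6\lesssim\epsilon^4,\qquad\sup_{x_0}\|\partial_x(u\bar u^{x_0})\|_{L^2H^{-1/2}}\lesssim\epsilon^2,
\end{equation}
where $u^{x_0}=u(\cdot+x_0)$. We will construct a modified mass which changes by $O(\epsilon^6)$ on $I$.

\subsection{Estimates on the unit frequency scale}
For $k\in\Z$ let $u_k=\varphi(D-k)u$, where $\varphi\in C_c^\infty(-2,2)$ is real and equal to $1$ on $[-1,1]$. Set
\[
\rho_k=\big(\la x\ra^{-2}*|u_k|^2\big)^{1/2},\qquad\mathcal J=\sum_{|j-k|\ge10}|j-k|\rho_j^2\rho_k^2 .
\]
Then $\|\rho\|_{\ell^2}\lesssim\epsilon$ at every point, and $\int\|\rho\|_{\ell^2}^2\,dx\lesssim\epsilon^2$.

\begin{lemma}\label{l:unit}
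Uniformly in $x_0$,
\[
\sum_{j,k}\|\partial_x(u_j\bar u_k^{x_0})\|^2_{L^2H^{-1/2}}\lesssim\epsilon^4,\qquad\int_I\int\Big(\mathcal J+\sum_k\rho_k^6\Big)dx\,dt\lesssim\epsilon^4.
\]
\end{lemma}

\begin{proof}
Up to a constant, the Fourier transform of $u_j\bar u_k^{x_0}$ at $\zeta$ is the integral of
\[
H(\xi)=\hat u(\xi+\zeta)\overline{\hat u(\xi)}e^{-ix_0\xi}
\]
against $\varphi(\xi+\zeta-j)\varphi(\xi-k)$. For fixed $\zeta$ these test functions are bounded in $H^1$, and their supports have bounded overlap. Therefore
\[
\sum_{j,k}|\mathcal F(u_j\bar u_k^{x_0})(\zeta)|^2\lesssim\|H\|_{H^{-1}}^2\approx\int\la x_1\ra^{-2}|\mathcal F(u\bar u^{x_0+x_1})(\zeta)|^2\,dx_1 .
\]
We multiply by $\zeta^2/\la\zeta\ra$, integrate, and use \eqref{IT}. This proves the first bound. Averaging it in $x_0$ gives the bound for $\mathcal J$. Finally $\sum\|\rho_k\|_{L^6}^6\lesssim\sum\|u_k\|_{L^6}^6\lesssim\|u\|_{L^6}^6$, by interpolation between $L^2$ and $L^\infty$.
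\end{proof}

\begin{lemma}\label{l:sum}
For each $A$ there is an $A'$ such that
\[
\sum\frac{\rho_{k_1}\cdots\rho_{k_6}}{\la k_1-k_2\ra\la k_3-k_2\ra}\lesssim\|\rho\|_{\ell^2}^2\,\mathcal J,
\]
where the sum is over $|k_1-k_2+\dots-k_6|\le A$ and $\max|k_i-k_j|\ge A'$.
\end{lemma}

\begin{proof}
This is an inequality for sequences, and it is invariant under translation of the index. So we may assume that $0$ is a median of the sequence $\rho^2$. Then
\[
\mathcal J\ge\tfrac12\|\rho\|_{\ell^2}^2\sum_{|k|\ge10}|k|\rho_k^2 .
\]
Consider the terms with $\max|k_i|\in[L,2L)$, where $L\gtrsim A'$ is dyadic. In each of them at least two indices satisfy $L/10\le|k_i|\le2L$.

On $\ell^2$ sequences supported in $[-2L,2L]$, the six-linear form has norm $O(L^{1/2})$. Indeed, the sum over $k_4,k_5,k_6$ is bounded by two $\ell^2$ norms and one $\ell^1$ norm. The remaining sum is bounded by H\"older's inequality, since convolution with $\la k\ra^{-1}$ maps $\ell^2$ to $\ell^4$. Hence the full sum is
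\[
\lesssim\|\rho\|_{\ell^2}^4\sum_LL^{1/2}\sum_{L/10\le|k|\le2L}\rho_k^2\lesssim\|\rho\|_{\ell^2}^2\,\mathcal J.\qedhere
\]
\end{proof}

\subsection{The modified mass}
Let $F$ be a symbol on the hyperplane $\xi_1-\xi_2+\dots-\xi_{2n}=0$. We denote by $F[u]$ the corresponding translation invariant functional of $(u,\bar u,\dots,u,\bar u)$, normalized so that $1[u]=\int|u|^{2n}$. Its derivative along the linear flow is $(-i\Delta F)[u]$, where $\Delta=\xi_1^2-\xi_2^2+\dots-\xi_{2n}^2$.

Suppose that $F$ and its derivatives are bounded by a weight $F^*$ which varies slowly on the unit scale. We decompose $F$ on unit cubes. Each piece has a Schwartz kernel, and so
\begin{equation}\label{form}
|F[u]|\lesssim\int\sum_{|k_1-k_2+\dots-k_{2n}|\le2n}F^*(k)\rho_{k_1}\cdots\rho_{k_{2n}}\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:nls}]
\emph{Step 1. The quartic correction.} This step is as in \cite{IT1,IT2}. We have $\frac d{dt}\|u\|_{L^2}^2=c^4[u]$, with
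\[
c^4=\frac1{2i}\big(c(\xi_1,\xi_2,\xi_3)+c(\xi_1,\xi_4,\xi_3)-\bar c(\xi_2,\xi_1,\xi_4)-\bar c(\xi_2,\xi_3,\xi_4)\big).
\]
By \eqref{H} this vanishes when $\xi_1=\xi_2$ or $\xi_3=\xi_2$. Since $\Delta=-2(\xi_1-\xi_2)(\xi_3-\xi_2)$, the symbol $b^4=c^4/(i\Delta)$ is smooth, and
\[
|\partial^\beta b^4|\lesssim\la\xi_1-\xi_2\ra^{-1}\la\xi_3-\xi_2\ra^{-1}.
\]
By \eqref{form} and the Cauchy--Schwarz inequality, $|b^4[u]|\lesssim\epsilon^4$. Moreover
\[
\frac d{dt}\big(\|u\|_{L^2}^2+b^4[u]\big)=r^6[u],
\]
where $r^6[u]$ is obtained by substituting $-iC(u,\bar u,u)$ for $u$ in each argument of $b^4$ in turn. We symmetrize $r^6$ in the odd variables and in the even variables.

\smallskip
\emph{Step 2. The cancellation.} When all six frequencies are equal, we have
\[
r^6=b^4\,(-ic+i\bar c-ic+i\bar c)=4b^4\Im c=0 .
\]
Write the odd frequencies as $\bar\xi+p_i$ and the even ones as $\bar\xi+q_j$, where $1\le i,j\le3$ and $\sum p_i=\sum q_j=0$. A linear function of $(p,q)$ with our symmetries is zero. Hence $r^6$ vanishes to second order at $p=q=0$.

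Every quadratic form in $(p,q)$ is a linear combination of $\Delta=|p|^2-|q|^2$ and the nine squares $(p_i-q_j)^2$. Indeed, the sum of all the squares is $3(|p|^2+|q|^2)$, and with $\Delta$ this gives $|p|^2$ and $|q|^2$. The sums over one index then give $p_i^2$ and $q_j^2$, and finally we obtain $p_iq_j$. Further, the three differences $p_i-q_j$ in any matching of the odd and even variables add up to zero. So each square is minus the sum of two products $(p_i-q_j)(p_{i'}-q_{j'})$ with $i\ne i'$ and $j\ne j'$.

Using Taylor's formula and a cutoff in $(p,q)$, we can thus write
\[
r^6=r^{far}+i\Delta\,b^6+\sum_{i\ne i',\,j\ne j'}(p_i-q_j)(p_{i'}-q_{j'})\,m_{iji'j'} .
\]
Here $b^6$ and $m_{iji'j'}$ are supported where $|p|+|q|\lesssim1$, and have bounded derivatives of all orders. The symbol $r^{far}$ is $r^6$ cut off to the region where $|p|+|q|$ exceeds a large constant.

\smallskip
\emph{Step 3. The errors.} Define the modified mass
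\[
M^\sharp=\Re\big(\|u\|_{L^2}^2+b^4[u]+b^6[u]\big)=\|u\|_{L^2}^2+O(\epsilon^4).
\]
Its derivative has three contributions.

The symbol $r^{far}$ is a sum of terms bounded by $\la\xi_1-\xi_2\ra^{-1}\la\xi_3-\xi_2\ra^{-1}$, up to relabelling. By \eqref{form} and Lemmas~\ref{l:unit} and~\ref{l:sum}, we get $\int_I|r^{far}[u]|\,dt\lesssim\epsilon^6$.

Each term containing $m_{iji'j'}$ is a sum over indices $k_1,\dots,k_6$ at bounded distance from each other. Each summand is an average over translations, with a uniformly Schwartz kernel, of integrals
\[
\int\partial_x(u_{k_1}^{x_1}\bar u_{k_2}^{x_2})\,\partial_x(u_{k_3}^{x_3}\bar u_{k_4}^{x_4})\,u_{k_5}^{x_5}\bar u_{k_6}^{x_6}\,dx .
\]
We bound each of the last two factors by $O(\epsilon)$ in $L^\infty$. The first two have bounded frequency, so Lemma~\ref{l:unit} controls them in $L^2_{t,x}$. The total contribution on $I$ is $O(\epsilon^6)$.

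The last contribution is the eight-linear term obtained by substituting $-iC$ in $b^6$. Five of its frequencies are at bounded distance from each other. We apply \eqref{form}, and bound one odd and one even factor among these five by $O(\epsilon)$. By Lemma~\ref{l:sum} the result is
\[
\lesssim\epsilon^2\int\Big(\epsilon^2\mathcal J+\sum_k\rho_k^6\Big)dx,
\]
and its integral over $I$ is again $O(\epsilon^6)$.

Thus $M^\sharp$ changes by $O(\epsilon^6)$ on each interval of length $(2\epsilon)^{-6}$, as long as $\|u\|_{L^2}\le2\epsilon$. Summing over consecutive intervals,
\[
\|u(t)\|_{L^2}^2\le\epsilon^2+O(\epsilon^4)+O(\epsilon^{12}t).
\]
For $t\le c_1\epsilon^{-10}$ with $c_1$ small, this is at most $2\epsilon^2$. A continuity argument completes the proof.
\end{proof}

\end{document}
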